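\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\C{\mathbb{C}}
\newcommand\Bor{\mathcal{B}}
\newcommand\tr{\operatorname{tr}}
\newcommand\GL{\operatorname{GL}}
\newcommand\SL{\operatorname{SL}}
\newcommand\Sp{\operatorname{Sp}}
\newcommand\SO{\operatorname{SO}}
\newcommand\diag{\operatorname{diag}}
\newcommand\supp{\operatorname{supp}}
\newcommand\ad{\operatorname{ad}}

\title[The effective Lie--Kolchin Theorem]{The effective Lie--Kolchin Theorem: the number of exponents and the range of validity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A,B\in\GL_m(\C)$, where $B$ is quasi-unipotent and has one Jordan block. Koberda, Luo and Sun proved that $A$ and $B$ are simultaneously triangularizable if every $AB^n$ is quasi-unipotent. We show that any $2m^2+1$ exponents $n$ suffice, and that for large $m$ no set of at most $m^2e^{-C\sqrt{\log m}}$ exponents does. We extend the theorem to regular unipotent elements of all complex reductive groups, and we determine all unipotent classes of simple groups for which it holds.
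\end{abstract}
\maketitle

\section{Introduction}

Let $A$ and $B$ be invertible complex matrices of the same size. This paper is about how much of the group $\langle A,B\rangle$ can be read off from the eigenvalues of the products $AB^n$. The question comes from surface topology. If $a$ and $b$ are simple loops which cross once, then every $ab^n$ is simple as well. In genus at least three, a linear representation of the mapping class group sends the corresponding point-pushing maps to \emph{quasi-unipotent} matrices, that is, to matrices whose eigenvalues are all roots of unity.

With this motivation, Koberda, Luo and Sun~\cite{KLS} proved an effective Lie--Kolchin Theorem. Suppose that $A$ and $B$ are quasi-unipotent, that $B$ has a single Jordan block, and that for every $k$ the trace of $(AB^n)^k$ does not depend on $n$. Then $A$ and $B$ have a common eigenvector, and are in fact simultaneously triangularizable. The trace condition holds if all of the $AB^n$ are quasi-unipotent.

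We ask how many exponents $n$ are needed, and for which $B$ such a theorem is true. We work over $\C$ throughout. If $u=e^N$ is unipotent and $t\in\C$, we write $u^t=e^{tN}$.

\subsection{Main results}

A unipotent element of a connected reductive group is \emph{regular} if it lies in only one Borel subgroup. In $\GL_m(\C)$, this means that it has one Jordan block.

\begin{thm}\label{thm:main}
Let $G\leq\GL_m(\C)$ be a connected reductive algebraic group, let $u\in G$ be a regular unipotent element, and let $\Bor$ be the Borel subgroup of $G$ containing $u$. An element $g\in G$ lies in $\Bor$ as soon as one of the following holds.
\begin{enumerate}
\item[(a)] The matrix $gu^n$ is quasi-unipotent for more than $2m^2$ integers $n$.
\item[(b)] The matrix $gu^t$ has the same characteristic polynomial for more than $m^2/4$ complex numbers $t$.
\item[(c)] The spectral radius of $gu^n$ is $o(n)$ along some sequence $n\to\infty$.
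\end{enumerate}
\end{thm}

Theorem~\ref{thm:main} rests on Theorem~\ref{thm:growth} below, which gives the exact order of growth of every eigenvalue of $gu^t$ in every representation of $G$. A quasi-unipotent Jordan block is a root of unity times a unipotent one, so we obtain the following.

\begin{cor}
Let $A,B\in\GL_m(\C)$, where $B$ is quasi-unipotent and has one Jordan block. If $AB^n$ is quasi-unipotent for more than $2m^2$ integers $n$, then $A$ and $B$ are simultaneously triangularizable.
\end{cor}

The matrix $A$ has $m^2$ entries and each exponent imposes $m-1$ conditions, so one might expect $O(m)$ exponents to be enough. This is false, however the exponents are chosen.

\begin{thm}\label{thm:sharp}
Let $B\in\GL_m(\C)$ be unipotent with one Jordan block, where $m\geq2$.
\begin{enumerate}
\item[(a)] There is an $A\in\GL_m(\C)$, having no common eigenvector with $B$, such that $AB^t$ has the same characteristic polynomial for $\lfloor m^2/4\rfloor$ complex numbers $t$.
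\item[(b)] There is an absolute constant $C$ such that the following holds for all large $m$. For every set $\Sigma$ of at most $m^2e^{-C\sqrt{\log m}}$ integers there is an $A\in\GL_m(\C)$, having no common eigenvector with $B$, such that the matrices $AB^n$ for $n\in\Sigma$ are quasi-unipotent and have the same characteristic polynomial.
\end{enumerate}
\end{thm}

Thus for $G=\GL_m(\C)$, the bound in Theorem~\ref{thm:main}(b) is exactly optimal, and the bound in Theorem~\ref{thm:main}(a) is optimal up to a factor $m^{o(1)}$. We do not know whether this last factor can be removed.

It is observed in~\cite{KLS} that the hypothesis on the Jordan form of $B$ cannot simply be dropped. Our last result says exactly how far it can be relaxed. Simple groups are allowed to have a finite center.

\begin{thm}\label{thm:class}
Let $u$ be a unipotent element of a connected simple algebraic group $G$. The following are equivalent.
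\begin{enumerate}
\item[(a)] If $g\in G$ and $gu^n$ is quasi-unipotent for all $n\in\Z$, then $\langle g,u\rangle$ is solvable.
\item[(b)] Either $u$ is trivial, or $u$ is regular, or $G$ has type $A$ or $C$ and $u$ is a long root element (a transvection).
\end{enumerate}
\end{thm}

In particular, a unipotent $B\in\GL_m(\C)$ has property (a) if and only if it has one Jordan block or $B-I$ has rank at most one. By Proposition~\ref{prop:finite}, if $G\leq\GL_m(\C)$ then more than $2m^2$ exponents suffice in all of the cases listed in (b).

\subsection{Structure of the paper}

Section~\ref{sec:growth} computes the growth of eigenvalues. Section~\ref{sec:finite} reduces to finitely many exponents and proves Theorem~\ref{thm:main}. Theorems~\ref{thm:sharp} and~\ref{thm:class} are proved in Sections~\ref{sec:sharp} and~\ref{sec:class}, which are independent of each other.

\subsection{Remarks on earlier work}

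The idea of isolating a leading term and controlling it by total positivity is from~\cite{KLS}. For $G=\GL_m(\C)$, parts (b) and (c) of Theorem~\ref{thm:main} can be extracted from the argument given there. In other types we use the positivity of generalized minors, due to Berenstein--Zelevinsky~\cite{BZ}. The Galois conjugation argument in Section~\ref{sec:finite} is adapted from Beukers--Smyth~\cite{BS}. Section~\ref{sec:sharp} uses Friedland's inverse eigenvalue theorem~\cite{Fr} and Behrend's progression-free sets~\cite{Be}. The use of such sets to isolate a diagonal goes back to Ruzsa--Szemer\'edi~\cite{RS}.

Avni--Gelander~\cite{AG} recently proved that if the characteristic polynomial is constant on a coset $gH$, then $H$ is virtually solvable. Our results are complementary to theirs: here $H=\langle u\rangle$ is cyclic, and the conclusion is about the group generated by $g$ and $H$.

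\section{Eigenvalue calculations}\label{sec:growth}

In this section, $G$, $u$ and $\Bor$ are as in Theorem~\ref{thm:main}, and $g\in G$ is arbitrary. Choose a maximal torus $T<\Bor$ such that $u=e^N$, where $N=\sum e_i$ is a sum of simple root vectors. We write $\Bor^-$ for the opposite Borel subgroup, and $\dot w$ for a representative of an element $w$ of the Weyl group.

\subsection{A renormalization of $gu^t$}

Let $\eta\colon\C^*\to T$ be the sum of the positive coroots, and set
\[g_t=\eta(s)^{-1}g\,\eta(s),\qquad t=s^2.\]
Since $\eta(-1)$ is central, $g_t$ is a Laurent polynomial in $t$. Since $\eta(s)u\eta(s)^{-1}=u^t$, the element $gu^t$ is conjugate to $g_tu$. The Cartan decomposition gives a unique dominant cocharacter $\mu$ of $T$ such that
\[g_t=k_1(t)\mu(t)k_2(t),\qquad k_1(t),k_2(t)\in G(\C[[t^{-1}]]).\]
We have $\mu=0$ if and only if $g_t$ has a limit in $G$ as $t\to\infty$, that is, if and only if $g\in\Bor$.

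\begin{thm}\label{thm:growth}
Let $V$ be a rational representation of $G$. Let $r_1\geq r_2\geq\cdots$ be the integers $\langle\nu,\mu\rangle$, where $\nu$ runs over the weights of $V$ with multiplicity. There are constants $c_j>0$ such that the $j^{th}$ largest absolute value of an eigenvalue of $gu^t$ on $V$ is asymptotic to $c_j|t|^{r_j}$ as $t\to\infty$.
\end{thm}

For the standard representation of $\GL_m(\C)$ we have $(g_t)_{i,j}=t^{i-j}g_{i,j}$, so $r_1$ is the index of $g$ in the sense of~\cite{KLS}.

\subsection{Generalized minors}

\begin{lem}\label{lem:cell}
Let $v$ and $w$ be elements of the Weyl group such that $v\alpha<0$ implies $w\alpha<0$ for every positive root $\alpha$. Then $\dot v^{-1}u\dot w\in\Bor^-\Bor$.
\end{lem}
\begin{proof}
We may assume that $G$ is semisimple and simply connected. For a fundamental weight $\omega$, let $\Delta_\omega(h)$ be the matrix coefficient of $\dot v^{-1}h\dot w$ at the highest weight vector of $V_\omega$, where $\dot v$ and $\dot w$ are the standard representatives. We must show that $\Delta_\omega(u)\neq0$ for each $\omega$.

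By~\cite[Theorem 5.8]{BZ}, for every sequence $i_1,\ldots,i_k$ the polynomial $\Delta_\omega(e^{t_1e_{i_1}}\cdots e^{t_ke_{i_k}})$ has nonnegative coefficients. Taking the coefficient of $t_1\cdots t_k$, we see that every monomial $e_{i_1}\cdots e_{i_k}$ contributes a nonnegative amount to $\Delta_\omega(e^N)$. It remains to find one which contributes.

The hypothesis says that $w$ is obtained from $v$ by successive left multiplications by simple reflections, each of which increases the length. If $s_iz$ is longer than $z$, then a power of $e_i$ maps the weight line of $s_iz\omega$ onto that of $z\omega$. So some monomial maps the weight line of $w\omega$ onto that of $v\omega$.
\end{proof}

\subsection{The growth rates}

\begin{proof}[Proof of Theorem~\ref{thm:growth}]
Applying the statement about $r_1$ to the exterior powers of $V$ gives the statement about all $r_j$. So it suffices to treat the spectral radius on an irreducible representation $V_\lambda$, where $r_1=\langle\lambda,\mu\rangle$.

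Let $L$ be the centralizer of $\mu$, and let $P\supset\Bor$ and $P^-\supset\Bor^-$ be the parabolic subgroups with Levi factor $L$. Let $\pi_\lambda$ be the projection of $V_\lambda$ onto the top weight space of $\mu$. It commutes with $L$, and $p\pi_\lambda$ and $\pi_\lambda p^-$ depend only on the $L$-components of $p\in P$ and $p^-\in P^-$. Writing $k_i=k_i(\infty)$, we have
\[X_\lambda:=\lim_{t\to\infty}t^{-\langle\lambda,\mu\rangle}g_t=k_1\pi_\lambda k_2.\]
It suffices to show that $X_\lambda u$ is not nilpotent.

From $g_{c^2t}=\eta(c)^{-1}g_t\eta(c)$ we obtain
\begin{equation}\label{eq:hom}
\eta(c)^{-1}X_\lambda\eta(c)=c^{2\langle\lambda,\mu\rangle}X_\lambda.
\end{equation}
So the image and kernel of $X_\lambda$ are $\eta$-invariant. For strictly dominant $\lambda$, the stabilizers of the image and kernel of $\pi_\lambda$ are $P$ and $P^-$. Hence $k_1P$ and $k_2^{-1}P^-$ are fixed by $\eta$, and therefore by $T$, since $\eta$ is regular. It follows that there are $v$ and $w$ in the Weyl group, and $l\in L$, such that
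\[X_\lambda=\dot w\,l\,\pi_\lambda\dot v^{-1}\quad\text{for all }\lambda.\]

Write $\eta_v=\dot v^{-1}\eta\dot v$ and $\eta_w=\dot w^{-1}\eta\dot w$. The group $L$ acts faithfully on $\bigoplus_\lambda\pi_\lambda V_\lambda$, because its maximal torus $T$ does. So \eqref{eq:hom} says that $l\eta_vl^{-1}=\eta_w+2\mu$. Cocharacters of $T$ which are conjugate in $L$ are conjugate under the Weyl group of $L$. After multiplying $v$ on the right by an element of that group and changing $l$, we may therefore assume that $\eta_v=\eta_w+2\mu$. For a positive root $\alpha$ we then have
\[\langle v\alpha,\eta\rangle=\langle w\alpha,\eta\rangle+2\langle\alpha,\mu\rangle\geq\langle w\alpha,\eta\rangle.\]
By Lemma~\ref{lem:cell}, we get $\dot v^{-1}u\dot w\in P^-P$. Consequently $\dot w^{-1}X_\lambda u\dot w=l\pi_\lambda\dot v^{-1}u\dot w$ restricts to an invertible map of $\pi_\lambda V_\lambda$.
\end{proof}

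\section{Finitely many exponents}\label{sec:finite}

In this section, $A,B\in\GL_m(\C)$, and $B=e^N$ is unipotent of any Jordan type. We set $P(x,t)=\det(x-AB^t)$. Choose a basis in which $N$ is strictly upper triangular. On $\bigwedge^j\C^m$, the operator $N$ lowers the sum of the indices of a basis vector, and this sum ranges over an interval of length $j(m-j)$. Hence
\begin{equation}\label{eq:deg}
\deg_tP\leq m^2/4.
\end{equation}

\begin{prop}\label{prop:finite}
If $AB^n$ is quasi-unipotent for more than $2m^2$ integers $n$, then $P(x,t)$ does not depend on $t$.
\end{prop}
\begin{proof}
Let $\Sigma$ be the set of these integers. Suppose that $P$ has an irreducible factor $Q$ with $d=\deg_tQ\geq1$. We may take $Q$ to be monic in $x$, and $Q(0,t)$ is a nonzero constant because $P(0,t)$ is. By \eqref{eq:deg} we have $|\Sigma|>8d$. For $n\in\Sigma$, all roots of $Q(x,n)$ are roots of unity. By interpolation, the coefficients of $Q$ lie in a cyclotomic field.

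We make two normalizations which preserve these properties of $Q$. First, as long as $Q=Q_1(x^2,t)$, we replace $Q$ by $Q_1$. Then $Q(-x,t)$ is not proportional to $Q(x,t)$. Let $e=\deg_xQ$. Second, we replace $Q$ by $\zeta^{-e}Q(\zeta x,t)$, where the root of unity $\zeta$ is chosen so that the coefficients lie in $\Q(\zeta_q)$ with $q$ as small as possible. Then $q$ is odd or divisible by $4$.

We claim that there is a polynomial $R(x,t)$ which is not divisible by $Q$, which has $\deg_xR\leq5e$ and $\deg_tR\leq3d$, and for which $Q(x,n)$ divides $R(x,n)$ whenever $n\in\Sigma$. Let $\xi$ be a root of $Q(x,n)$, and let $2^a$ and $2^b$ be the largest powers of $2$ dividing $q$ and the order of $\xi$. If $b\geq2$ and $b>a$, then some Galois automorphism fixes $\zeta_q$ and sends $\xi$ to $-\xi$. So $\xi$ is a root of $Q(-x,n)$ with the same multiplicity. We treat the remaining roots in two cases.

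Suppose that $q$ is odd. Let $\sigma$ be an automorphism which squares the roots of unity of odd order. If $b\leq1$ then $\sigma\xi=\pm\xi^2$, so we take
\[R=Q(-x,t)\,Q^\sigma(x^2,t)\,Q^\sigma(-x^2,t).\]
If $Q$ divided $Q^\sigma(\pm x^2,t)$, then so would $Q(x,t)Q(-x,t)$, whose degree in $t$ is too large.

Suppose that $4$ divides $q$. Let $\tau$ be an automorphism which fixes the roots of unity of odd order and negates those of order $2^a$. If $b\leq a$ then $\tau\xi=\pm\xi$, so we take
\[R=Q(-x,t)\,Q^\tau(x,t)\,Q^\tau(-x,t).\]
If $Q$ were proportional to the second or third factor, then $Q$ or $\zeta_q^{-e}Q(\zeta_qx,t)$ would be fixed by $\tau$. It would then have coefficients in $\Q(\zeta_{q/2})$, contrary to the choice of $q$. This proves the claim.

Multiplication by $R$ on $\C[x,t]/(Q)$ is given by an $e\times e$ matrix over $\C[t]$. Its determinant is the resultant of $Q$ and $R$, which is nonzero and has degree at most $e\cdot3d+5e\cdot d$. The whole matrix vanishes at each $n\in\Sigma$, so the determinant vanishes there to order at least $e$. Thus $|\Sigma|\leq8d$, a contradiction.
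\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:finite} and \eqref{eq:deg}, each of (a) and (b) implies (c). Suppose that $g\notin\Bor$, so that $\mu\neq0$, and apply Theorem~\ref{thm:growth} to $V=\C^m$. The integers $r_j$ are not all zero, because $V$ is faithful. Their sum is zero, because $\det g_t$ is constant. So $r_1\geq1$, and (c) fails.
\end{proof}

\section{Optimality of the number of exponents}\label{sec:sharp}

In this section, rows and columns are numbered from $0$, and $1/j!=0$ for $j<0$. We define $n\times n$ matrices
\[E_n=\left(\frac{t^{j-i}}{(j-i)!}\right)_{i,j},\qquad D_n=\diag((-1)^j),\]
and we write $E=E_m$ and $D=D_m$. We may assume that $B^t=E$. Then $A$ and $B$ have a common eigenvector if and only if $Ae_0\in\C e_0$.

We will use the following classical fact. If $p_1<\cdots<p_k$ and $q_1<\cdots<q_k$ are integers with $p_i\leq q_i$ for all $i$, then
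\begin{equation}\label{eq:aitken}
\det\left(1/(q_j-p_i)!\right)>0.
\end{equation}
Indeed, up to a factorial this determinant counts the standard tableaux of a skew shape~\cite[Corollary 7.16.3]{St}.

\subsection{Perturbations of an involution}

\begin{lem}\label{lem:inv}
Let $Z$ be a constant matrix with $ZDZ=0$, and let $w=x/(x^2-1)$. Then
\[\det(x-(D+Z)E)=\det(x-D)\det(I-wZE).\]
In particular, $D+Z$ is invertible.
\end{lem}
\begin{proof}
We have $EDE=D$, so $E(x-DE)^{-1}=wE+bD$ with $b=1/(x^2-1)$. The left side is therefore $\det(x-DE)\det(I-wZE-bZD)$. Now $DE$ is triangular with diagonal $D$, and
\[I-wZE-bZD=(I-bZD)(I-wZE),\]
where $ZD$ is nilpotent. For the last assertion, set $x=0$.
\end{proof}

Fix $k\geq1$. Let $\Pi$ be the $k\times k$ permutation matrix with $\Pi_{i,i+1}=1$ for $i\in\Z/k$, and let $\Delta=\diag(1,t,\ldots,t^{k-1})$. For $R\geq0$, let $M_R(t)$ be the block of $E$ with rows $0,\ldots,k-1$ and columns $R,\ldots,R+k-1$. Thus $M_R(t)=t^R\Delta^{-1}M_R(1)\Delta$.

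By \eqref{eq:aitken}, all principal minors of $M_R(1)$ are nonzero. Friedland~\cite{Fr} proved that if a complex matrix $M$ has this property, then $\Lambda M$ has any prescribed spectrum for a suitable diagonal matrix $\Lambda$. We prescribe the $k^{th}$ roots of unity. This gives invertible constant matrices $\Lambda$ and $S$, with $\Lambda$ diagonal, such that
\begin{equation}\label{eq:cyclic}
\Lambda M_R(t)=t^R\Delta^{-1}S\,\Pi\,S^{-1}\Delta.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(a)]
Let $k=\lfloor m/2\rfloor$ and $R=m-k$. Let $Z$ have the block $\Lambda$ in its lower left corner and zeros elsewhere, and set $A=D+Z$. Then $ZDZ=0$ and $Ae_0\notin\C e_0$. By Lemma~\ref{lem:inv} and \eqref{eq:cyclic}, the characteristic polynomial of $AE$ is $\det(x-D)(1-w^kt^{Rk})$. It is the same at all $Rk=\lfloor m^2/4\rfloor$ solutions of $t^{Rk}=1$.
\end{proof}

For integer exponents, we will add a strictly upper triangular matrix to $Z$ in such a way that $t^{Rk}$ is replaced by a polynomial with many prescribed roots.

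\subsection{Gates and progression-free sets}

\begin{defn}
A \emph{gate of size $n$} is a matrix $\Phi E_nU$, where $\Phi$ and $U$ are constant rectangular matrices with $\Phi D_nU=0$.
\end{defn}

Multiplying a gate on either side by a constant matrix gives a gate. The transpose of a gate is a gate, since reversing the basis turns $E_n^T$ into $E_n$ and $D_n$ into $\pm D_n$. If $2k\leq n$ then $M_k(t)$ is a gate of size $n$, in which $\Phi$ selects the first $k$ coordinates and $U$ the next $k$.

In the basis $z^j/j!$ of the polynomials of degree less than $n$, the matrices $E_n$ and $D_n$ act by $p(z)\mapsto p(z+t)$ and $p(z)\mapsto p(-z)$. So if polynomials $p_\nu$ of degree less than $n$ vanish at the points $-z_1,\ldots,-z_k$, then $(p_\nu(t+z_i))_{i,\nu}$ is a gate of size $n$.

\begin{lem}\label{lem:diag}
Suppose that $\{1,\ldots,\ell\}$ has a subset of size $k$ with no three-term arithmetic progression, and let $\gamma(t)=\prod_{s=1}^{2\ell}(t^2+s^2)$. If $h_1,\ldots,h_k\in\C[t]$ have degree at most $\ell$, then $\gamma\cdot\diag(h_1,\ldots,h_k)$ is a product of two gates of size $7\ell$.
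\end{lem}
\begin{proof}
Let $z_1,\ldots,z_k$ be the elements of the subset, multiplied by $\sqrt{-1}$. Let $\kappa_i$ be the polynomial of degree less than $2\ell$ which equals $1$ at $2z_i$ and vanishes at the other points of $\sqrt{-1}\cdot\{1,\ldots,2\ell\}$. Since there are no progressions, $\kappa_i(z_j+z_{j'})=0$ unless $j=j'=i$. The quotient
\[\tilde h_i(t)=\gamma(t)h_i(t)\Big/\prod_j\bigl(t^2-(z_i+z_j)^2\bigr)\]
is a polynomial of degree at most $5\ell-2k$. Set
\[c(a,b)=\prod_j(a+z_j)(b-z_j)\cdot\sum_i\kappa_i(a-b)\,\tilde h_i(a-z_i).\]
Then $c(t+z_i,t-z_j)$ equals $\gamma h_i$ if $i=j$, and is zero otherwise. We may write $c=\sum_\nu p_\nu(a)q_\nu(b)$, where $p_\nu$ and $q_\nu$ have degree less than $7\ell$ and $p_\nu(-z_j)=q_\nu(z_j)=0$ for all $j$. The required gates are $(p_\nu(t+z_i))_{i,\nu}$ and $(q_\nu(t-z_j))_{\nu,j}$.
\end{proof}

\subsection{Several gates in one Jordan block}

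We will place eight gates along the diagonal of $E$. The entries of $E$ between different gates produce unwanted terms, and the next lemma cancels them. We write $P_I$ for the coordinate projection onto a set of indices $I$. The \emph{offset} of a matrix position $(l,l+\epsilon)$ is $\epsilon$.

\begin{lem}\label{lem:cancel}
Let $I=\{i_0,\ldots,i_0+n-1\}$, let $Q$ be a set of indices, and let $Q^+=Q-\{0,\ldots,n-1\}$. Let $K$ be a constant matrix whose nonzero entries have offsets in a set $\mathcal E$ of positive integers. Let $J$ be a set of at least $|Q^+|$ indices such that $i_0\leq l$ and $l+\epsilon\leq\min Q^+$ for all $l\in J$ and $\epsilon\in\mathcal E$. Then there is a constant matrix $K'$, supported in the rows $J$ and on the offsets $\mathcal E$, such that
\[P_IE(K+K')EP_Q=0.\]
\end{lem}
\begin{proof}
We may treat one offset $\epsilon$ at a time. If $K+K'$ has entries $\beta_l$ in the positions $(l,l+\epsilon)$, then the $(i,q)$ entry of $E(K+K')E$ is $t^{q-i-\epsilon}h(i,q)$, where
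\[h(i,q)=\sum_l\frac{\beta_l}{(l-i)!\,(q-l-\epsilon)!}.\]
By \eqref{eq:aitken}, we can adjust the $\beta_l$ for $l\in J$ so that $h(i_0,q)=0$ for all $q\in Q^+$. The identity
\[h(i+1,q)=(q-i-\epsilon)h(i,q)-h(i,q-1)\]
then shows by induction on $i$ that $h$ vanishes on $I\times Q$.
\end{proof}

\begin{lem}\label{lem:chain}
There is an absolute constant $C_0$ with the following property. Let $2k\leq n$ and $m\geq C_0n$. Then there is an integer $R$ with $k\leq R\leq m-k$ for which the following holds. Let $\Phi$ be the $k\times m$ matrix selecting the coordinates $0,\ldots,k-1$, and let $U$ be the $m\times k$ matrix including the coordinates $R,\ldots,R+k-1$. Let $\Gamma_0,\ldots,\Gamma_7$ be gates of size $n$ whose product is defined, with $\Gamma_0=\Gamma_7=M_k(t)$. Then there is a constant strictly upper triangular matrix $X$ such that $XDX$, $\Phi DX$ and $XDU$ are zero, and
\[\Phi E(I-wXE)^{-1}U=M_R(t)+w^7\,\Gamma_0\Gamma_1\cdots\Gamma_7.\]
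\end{lem}
\begin{proof}
Set $L_8=n$ and $L_i=25L_{i+1}$ for $1\leq i\leq7$. Let $\delta=4L_1$, let $R=7\delta+k$, and choose $C_0$ so that $m>8\delta$. Define sets of indices
\[I_i=i\delta+[0,n-1]\quad(0\leq i\leq7),\qquad W_i=(i-1)\delta+[-L_i,L_i]\quad(1\leq i\leq8),\]
omitting negative indices. The $W_i$ are disjoint, and $I_i\subset W_{i+1}$. On each $I_i$, the matrices $E$ and $D$ restrict to $E_n$ and $D_n$.

Write $\Gamma_i=\Phi_iE_nU_i$, with the coordinate matrices described above for $i=0$ and $i=7$. For $1\leq i\leq7$, let $K_i$ have the block $U_{i-1}\Phi_i$ in rows $I_{i-1}$ and columns $I_i$, and zeros elsewhere. Its offsets lie in $\mathcal E=(\delta-n,\delta+n)$. Lemma~\ref{lem:cancel} provides two corrections with offsets in $\mathcal E$.
\begin{enumerate}
\item There is a $K_i'$, with rows in $(i-1)\delta+[L_{i+1}+2n,L_i]$, such that
\[P_{I_{i-1}}E(K_i+K_i')EP_{W_p}=0\quad\text{for }p\geq i+2.\]
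\item For $i\geq2$ there is a $K_i''$, with rows in $(i-1)\delta-[L_{i+1}+2n,L_i]$, such that
\[P_{I_0}E(K_i+K_i'+K_i'')EP_{W_p}=0\quad\text{for }p\geq i+1.\]
\end{enumerate}
Indeed, in both cases $|Q^+|\leq7(2L_{i+1}+n)\leq21L_{i+1}$, while at least $22L_{i+1}$ rows are available. The condition $l+\epsilon\leq\min Q^+$ holds in (1) because $\delta\geq2L_1+2n$, and in (2) because $l+\epsilon<i\delta-L_{i+1}-n$. We take $K_7'=K_1''=0$, and we set
\[X_i=K_i+K_i'+K_i'',\qquad X=X_1+\cdots+X_7.\]

The nonzero rows of $X_i$ lie in $W_i$, and its nonzero columns lie strictly between $W_i$ and $W_{i+2}$ (beyond $W_7$, if $i=7$). The nonzero columns of $K_i'$ lie beyond $W_{i+1}$. The nonzero rows of $K_i''$ lie before $I_{i-1}$, and its nonzero columns lie before $W_{i+1}$. Since $E$ is upper triangular, we have
\[X_iEP_{W_p}=0\ \ (p\leq i),\qquad K_i'EP_{W_{i+1}}=0,\qquad P_{I_{i-1}}EK_i''=0.\]
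Combining this with (1) and (2), we get $P_{I_0}EX_iEP_{W_p}=0$ for all $i\geq2$ and all $p$, and
\[P_{I_{i-1}}EX_iEP_{W_p}=\begin{cases}P_{I_{i-1}}EK_iEP_{W_p}&\text{if }p=i+1,\\0&\text{otherwise.}\end{cases}\]
Now $X=\sum_pP_{W_p}X_p$ and $K_j=K_jP_{I_j}$. By induction on $j$, for $1\leq j\leq7$ we obtain
\[P_{I_0}E(XE)^jP_{W_p}=\begin{cases}P_{I_0}EK_1E\cdots K_jEP_{W_p}&\text{if }p=j+1,\\0&\text{otherwise.}\end{cases}\]
It follows that $P_{I_0}E(XE)^7X=0$. The image of $U$ is supported in $I_7\subset W_8$. So $\Phi E(XE)^jU$ equals $M_R(t)$ for $j=0$, equals $\Gamma_0\cdots\Gamma_7$ for $j=7$, and is zero for all other $j$.

Finally, the nonzero columns of $K_i'$ and $K_i''$ avoid all of the $W_p$, and their nonzero rows avoid all of the $I_p$. Hence
\[XDX=\sum_iK_iDK_{i+1},\qquad\Phi DX=\Phi DK_1,\qquad XDU=K_7DU.\]
These vanish because $\Phi_iD_nU_i=0$ for all $i$.
\end{proof}

\subsection{Integer exponents}

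\begin{proof}[Proof of Theorem~\ref{thm:sharp}(b)]
Let $\ell=\lfloor m/(7C_0)\rfloor$ and $n=7\ell$. By Behrend's theorem~\cite{Be}, the set $\{1,\ldots,\ell\}$ has a progression-free subset of size $k\geq\ell e^{-c\sqrt{\log\ell}}$, where $c$ is an absolute constant. Since $m$ is large, we may assume that $8$ divides $k$. It suffices to treat sets $\Sigma$ of size at most $k\ell/8$.

Take $R$, $\Phi$ and $U$ from Lemma~\ref{lem:chain}, and take $\Lambda$ and $S$ from \eqref{eq:cyclic}. Let $h_0,\ldots,h_{k-1}$ be polynomials of degree at most $\ell$, to be chosen below, with $h_i=0$ unless $8$ divides $i$. Set $H=\diag(h_i)\Pi^8$. By Lemma~\ref{lem:diag}, there are gates of size $n$ with
\[\Gamma_1\cdots\Gamma_6=(\gamma t^k\Delta^{-1})\,(\Lambda M_k(1))^{-1}S\,(\gamma H)\,(M_k(1)S)^{-1}\,(\gamma\Delta).\]
Since $\Gamma_0=\Gamma_7=t^k\Delta^{-1}M_k(1)\Delta$, this gives
\[\Lambda\,\Gamma_0\cdots\Gamma_7=t^{3k}\gamma^3\,\Delta^{-1}S\,H\,S^{-1}\Delta.\]
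Let $X$ be given by Lemma~\ref{lem:chain}, and set $Z=X+U\Lambda\Phi$ and $A=D+Z$. Then $ZDZ=0$ and $Ae_0\notin\C e_0$. Since $XE$ is nilpotent, we have
\begin{align*}
\det(I-wZE)&=\det\bigl(I-w\Lambda\Phi E(I-wXE)^{-1}U\bigr)\\
&=\det\bigl(I-wt^R\Pi-w^8t^{3k}\gamma^3H\bigr).
\end{align*}

Consider the directed graph on $\Z/k$ with the edges $i\to i+1$ for all $i$, and $i\to i+8$ for $i$ divisible by $8$. Every cycle in this graph passes through $0$. So the last determinant is $1$ minus the sum of the weights of the cycles, which is $1-w^kf(t)$ for
\[f(t)=\prod_{8\mid i}\bigl(t^{8R}+t^{3k}\gamma(t)^3h_i(t)\bigr).\]
We have $f(0)=0$, and $t^{3k}\gamma(t)^3$ does not vanish at any nonzero integer. By interpolation, we can choose the $h_i$ so that each of the $k/8$ factors vanishes at $\ell$ prescribed nonzero integers. Thus we can make $f$ vanish on $\Sigma$. By Lemma~\ref{lem:inv}, the matrix $A$ is invertible, and $AB^t$ has characteristic polynomial $\det(x-D)$ for every $t\in\Sigma$.
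\end{proof}

\section{Other unipotent classes}\label{sec:class}

We call a unipotent element $u=e^N$ of an algebraic group, or the nilpotent element $N$, \emph{flexible} if the group contains an element $g$ such that all $gu^n$ are quasi-unipotent and $\langle g,u\rangle$ is not solvable. We refer to~\cite{CM} for the classification of nilpotent orbits.

\subsection{Reductions}

Flexibility passes to images under homomorphisms with finite kernel, and it is invariant under isogeny. Suppose that $u$ lies in a parabolic subgroup, and that its image in a simple factor of the Levi subgroup is flexible. Then $u$ is flexible, with the same element $g$, because quasi-unipotence can be tested modulo the unipotent radical.

We will use this last observation through Jordan types. For $\SL(V)$, we may pass to an $N$-invariant subspace. For $\Sp(V)$ and $\SO(V)$, we may pass to $F^\perp/F$, where $F$ is invariant and isotropic. In this way we may lower two equal parts of the Jordan type by one each. We may also lower one part by two, provided that it is even in the symplectic case and odd in the orthogonal case.

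Finally, if $G$ is connected and reductive and $\langle g,u\rangle<G$ is solvable, then $g$ and $u$ lie in a common Borel subgroup. Indeed, $u$ lies in the unipotent radical of the Zariski closure of $\langle g,u\rangle$. By the Borel--Tits Theorem~\cite{BT}, there is then a parabolic subgroup which contains $g$ and whose unipotent radical contains $u$.

\subsection{Flexible classes in small rank}

\begin{lem}\label{lem:four}
The Jordan types $(2,2)$ and $(3,1)$ in $\SL_4$, and the type $(2,2)$ in $\Sp_4$, are flexible.
\end{lem}
\begin{proof}
Let $H=(\SL_2\times\SL_2)\rtimes\langle\sigma\rangle$, where the involution $\sigma$ exchanges the factors. Let $u_0=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and $X=\diag(\sqrt{-1},-\sqrt{-1})$, so that $Xu_0=u_0^{-1}X$. Let $Y=u_0^TX^{-1}$. For $u=(u_0,u_0)$ and $g=(X,Y)\sigma$, the element
\[(gu^n)^2=(u_0^{-n}XYu_0^n,\;YX)\]
is unipotent, and $\langle g^2,u\rangle$ projects onto $\langle u_0^T,u_0\rangle=\SL_2(\Z)$. So $u$ is flexible in $H$. Now let $H$ act on $\C^2\oplus\C^2$ and on $\C^2\otimes\C^2$. In the second case, multiply $g$ by a root of unity to make its determinant one.
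\end{proof}

\begin{lem}\label{lem:six}
The Jordan type $(4,1,1)$ in $\Sp_6$ is flexible.
\end{lem}
\begin{proof}
Take a basis $y_{-2},\ldots,y_3$, and extend the notation by $y_{j+6}=-y_j$. Define a symplectic form by $\omega(y_j,y_{j+3})=1$, and by $\omega(y_i,y_j)=0$ if $i-j\not\equiv3\pmod 6$. Let $gy_j=y_{j+1}$. Choose $c$ with $c^2+2c+4=0$, and set
\begin{gather*}
Ny_0=0,\qquad Ny_{\pm1}=\pm y_0,\qquad Ny_3=y_2+y_{-2}-2y_0,\\
Ny_2=-2y_1+(c+2)y_{-1},\qquad Ny_{-2}=cy_1+2y_{-1}.
\end{gather*}
The form $\omega(N\cdot,\cdot)$ is symmetric, so $N\in\mathfrak{sp}_6$. The vectors $Ny_2$ and $Ny_{-2}$ are proportional, so $N$ has rank three. Since $N^3y_3=-6y_0$, its type is $(4,1,1)$. Moreover $\tr(g^3N^3)=-6$, so $g$ and $N$ are not simultaneously triangularizable.

Give the basis vector $y_j$ the degree $|j|$. Let $g_+$ be the part of $g$ which raises degree by one, namely $y_0\mapsto y_1\mapsto y_2\mapsto y_3$. Let $N_1$ be the part of $N$ which lowers degree by exactly one. The polynomial $p_k(t)=\tr((ge^{tN})^k)$ has degree at most $k$, and its coefficient of $t^k$ is $\tr((g_+e^{N_1})^k)$. This coefficient vanishes, because $g_+e^{N_1}$ acts on its image $\langle y_1,y_2,y_3\rangle$ by the nilpotent matrix
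\[\begin{pmatrix}1&-(c+4)/2&-1\\1&-2&(c-2)/2\\0&1&1\end{pmatrix}.\]
Conjugation by $y_j\mapsto(-1)^jy_j$ negates both $g$ and $N$, so $p_k(-t)=(-1)^kp_k(t)$. Hence $p_1$ and $p_2$ are constant, and
\[p_3(t)=3t\tr(g^3N)=3t\bigl((c+2)-2-c\bigr)=0.\]
These three traces determine the characteristic polynomial of an element of $\Sp_6$. So every $ge^{tN}$ has characteristic polynomial $x^6+1$.
\end{proof}

\begin{lem}\label{lem:g2}
Every unipotent element of $G_2$ which is neither trivial nor regular is flexible.
\end{lem}
\begin{proof}
Let $a$ and $b$ be the short and long simple roots for a Borel subgroup $\Bor$. Grade the Lie algebra and its representations by the coefficient of $b$. Consider
\[N=N_1+n_4e_{3a+2b},\qquad N_1=\sum_{j=0}^3n_je_{ja+b}\neq0.\]
We scale the root vectors so that the Levi subgroup acts on $N_1$ as on the binary cubic $\sum n_jX^{3-j}Y^j$. The orbit of $N$ does not depend on $n_4$. The three orbits in question are those of $e_b$, $e_{a+b}$ and $e_b+e_{3a+b}$. They correspond to cubics with one, two and three distinct roots respectively.

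Let $f=e_{-b}$ and $g=e^f\dot s_a$, where $\dot s_a$ has finite order. Then $g$ is quasi-unipotent, since it lies in a parabolic subgroup and has Levi component $\dot s_a$.

We first show that $\langle g,e^N\rangle$ is not solvable. Suppose that $g$ lies in a Borel subgroup $\Bor'$. Since $g\in\Bor s_bs_a\Bor$, there is a gallery of type $(s_b,s_a)$ from $\Bor$ to $g\Bor g^{-1}$. Its two ends have the same position $w$ relative to $\Bor'$. Each step either preserves the relative position or multiplies it by the corresponding reflection, and it must do the latter if this increases the length. Both steps therefore preserve $w$, and $w$ is the longest element. So $\Bor\cap\Bor'$ is a torus, and $e^N\notin\Bor'$.

It remains to choose $N$ in each orbit so that the two fundamental characters are constant on $ge^{tN}$, since these determine the class of the semisimple part. Only terms of degree zero contribute to a trace. In the $7$-dimensional representation $f^2=0$, so
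\[\tr(ge^{tN})=\tr(\dot s_a)+t\tr(f\dot s_aN_1).\]
Here $f$ is nonzero only on the weight spaces $a+b$ and $-a$. These contribute nonzero multiples of $n_1$ and $n_2$ respectively. So we need
\begin{equation}\label{eq:lin}
\lambda_1n_1+\lambda_2n_2=0,
\end{equation}
for certain nonzero constants $\lambda_1$ and $\lambda_2$.

In the adjoint representation, $f^3=0$, and $f^2$ is a nonzero multiple of $v\mapsto\kappa(f,v)f$, where $\kappa$ is the Killing form. So the trace has degree at most two in $t$. Its linear coefficient involves $n_4$, because $[e_{3a+2b},f]\neq0$, and we use $n_4$ to make it vanish. Its quadratic coefficient is proportional to the coefficient $q(N_1)$ of $e_{3a+b}$ in $[N_1,[N_1,f]]$. Considering weights, we see that
\[q(N_1)=c_1n_0n_3+c_2n_1n_2.\]
Here $c_1\neq0$, as one sees in the subalgebra $\mathfrak{sl}_3$ generated by the long root vectors. If the cubic is a cube, then $N_1$ is a long root element, so $[N_1,[N_1,f]]$ is a nonzero multiple of $\kappa(N_1,f)N_1$. In this case $q(N_1)$ is a nonzero multiple of $n_0n_3$.

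The element $N_1=e_b$ satisfies \eqref{eq:lin} and $q(N_1)=0$, which settles the first orbit. For the other two, fix a solution of \eqref{eq:lin} with $n_1n_2\neq0$. The equation $q=0$ then defines a curve of the form $n_0n_3=\text{const}$. This curve contains no cube, since a cube with $n_1n_2\neq0$ has $n_0n_3\neq0$. On the curve, the discriminant of the cubic is a constant minus $4(n_2^3n_0+n_1^3n_3)$, and so it takes every complex value. Thus the curve contains cubics with exactly two and with exactly three distinct roots.
\end{proof}

\subsection{The classification}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
The trivial element is not flexible, and regular elements are not flexible by Theorem~\ref{thm:main}. Let $u=I+v\phi$ be a transvection of $V$, where $v\in V$ and $\phi\in V^*$, and suppose that all $gu^n$ are quasi-unipotent. By Proposition~\ref{prop:finite}, the polynomial
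\[\det(x-gu^t)=\det(x-g)\bigl(1-t\,\phi((x-g)^{-1}gv)\bigr)\]
does not depend on $t$. So $\phi$ vanishes on the span $F$ of the vectors $g^jv$. Then $u$ acts trivially on both $F$ and $V/F$, and $\langle g,u\rangle$ is solvable. Thus (b) implies (a).

For the converse, we show that every class not listed in (b) is flexible. Type $G_2$ is Lemma~\ref{lem:g2}.

\emph{Types $A$ and $C$.} In type $A$, an unlisted $N$ has an invariant subspace of type $(2,2)$ or $(3,1)$. In type $C$, an unlisted Jordan type either has two parts greater than one and reduces to $(2,2)$, or it is $(2p,1^{2q})$ with $p\geq2$ and $q\geq1$ and reduces to $(4,1,1)$. Lemmas~\ref{lem:four} and~\ref{lem:six} apply.

\emph{Types $B_3$ and $D_4$.} The minimal classes are flexible by Lemma~\ref{lem:g2} and the inclusions $G_2<\SO_7<\SO_8$. In $\SO_7$, the remaining types $(5,1^2)$, $(3^2,1)$, $(3,2^2)$ and $(3,1^4)$ reduce to the type $(3,1^2)$ in $\SO_5$, which is the type $(2,2)$ in $\Sp_4$. In $\SO_8$, the types $(5,3)$ and $(3^2,1^2)$ reduce to $(3,3)$, and the types $(5,1^3)$, $(3,2^2,1)$ and $(3,1^5)$ reduce to $(3,1^3)$. These two classes of $\SO_6$ are the classes $(3,1)$ and $(2,2)$ of $\SL_4$. The classes of types $(4,4)$ and $(2^4)$ are obtained from $(5,1^3)$ and $(3,1^5)$ by triality.

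\emph{The remaining types.} The Dynkin diagram has a subdiagram $J$ of type $B_3$ or $D_4$, and all edges outside $J$ are simple. Suppose that $N$ is not flexible. For a Borel subalgebra $\mathfrak b$ containing $N$, let $\supp(\mathfrak b)$ be the set of simple roots at which $N$ has a nonzero coordinate. The image of $N$ in the Levi factor of type $J$ is zero or regular, by the previous case. So $\supp(\mathfrak b)$ either contains $J$ or is disjoint from it.

If $\beta\notin\supp(\mathfrak b)$, then $N$ lies in the whole projective line of Borel subalgebras of type $\beta$ through $\mathfrak b$. Any two Borel subalgebras containing $N$ are joined by a chain of such lines. Indeed, $u$ fixes every minimal gallery between them, and a unipotent map of $\mathbb P^1$ with two fixed points is trivial. Along a line of type $\beta$, the coordinate of $N$ at a simple root $\alpha\neq\beta$ is a binary form of degree $-\langle\alpha,\beta^\vee\rangle$. So the support changes only at neighbors of $\beta$. A vertex outside $J$ has at most one neighbor in $J$. It follows that either $J\subset\supp(\mathfrak b)$ for all $\mathfrak b$, or $J\cap\supp(\mathfrak b)=\emptyset$ for all $\mathfrak b$.

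Suppose that $\alpha$ lies in every support. Then so does each neighbor $\beta$ of $\alpha$, since otherwise the $\alpha$-coordinate would have a zero on a line of type $\beta$. So in the first case, every simple root lies in the support, and $N$ is regular.

Suppose that $\alpha$ lies in no support, and that $\beta$ is joined to $\alpha$ by a simple edge. If $\beta\in\supp(\mathfrak b)$, then the image of $N$ in the corresponding Levi factor $\mathfrak{sl}_3$ has rank one. This image is conjugate to $e_\alpha$, so $\alpha$ lies in some support, a contradiction. So in the second case, all supports are empty. Then $N$ lies in every Borel subalgebra, and $N=0$.
\end{proof}

\end{document}
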